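\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\ev{\mathsf{ev}}
\def\coev{\mathsf{coev}}
\def\ph{\widehat\varphi}

\begin{document}

\title[Automatic regularity]{Automatic regularity for weak Hopf algebras\\ and Yetter-Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Centrality and duality of Yetter-Drinfeld modules are usually derived from {\em regularity}, that is, from bijectivity of the antipode. We show that this hypothesis is redundant in two situations. The antipode of every weak Hopf algebra of {\em subexponential growth}, so in particular of finite Gelfand-Kirillov dimension, is proven to be surjective, and to be bijective if the algebra is stably finite. Every Hopf algebra of subexponential growth is shown to be a directed union of affine Hopf subalgebras. Without any growth condition, every finite dimensional {\em skew-invertible} solution of the Yang-Baxter equation is proven to be invertible. It follows that the finite dimensional Yetter-Drinfeld modules over an arbitrary weak Hopf algebra form a rigid braided category. Their centrality is obtained in the multiplier setting as well.
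\end{abstract}
\maketitle

\section*{Introduction}

A {\em regular} Hopf algebra is one whose antipode $S$ is bijective. The same word is used for weak Hopf algebras \cite{BNS} and for their non-unital versions \cite{VD,VDW,BGL}. Much of the representation theory depends on this property. Thus B\"ohm proved in \cite{Bo:YD} that Yetter-Drinfeld modules over a regular weak multiplier bialgebra with full comultiplication are weakly central, both among modules and among comodules. To conclude that they are central, and that the finite dimensional ones have duals, she used the inverse of the antipode. Regularity does not follow from the axioms. Takeuchi's free Hopf algebras have a non-surjective antipode \cite{Ta}, and Schauenburg found a surjective antipode which is not injective \cite{Sch}.

{\em Finiteness conditions} which force regularity have therefore been sought for a long time. Finite dimension is one of them, for Hopf algebras \cite{LS} and for weak Hopf algebras \cite{BNS}. The existence of a non-zero integral on a Hopf algebra is another one \cite{Ra}, and homological conditions are given in \cite{LOWY}. The work closest to ours is that of Skryabin \cite{Sk}. He proved that the antipode of a stably finite Hopf algebra is injective. He also proved that it is bijective if the Hopf algebra embeds in a left perfect ring as an essential right submodule. This covers Ore domains and semiprime noetherian Hopf algebras.

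{\em Growth} is the finiteness condition used here. An algebra of finite Gelfand-Kirillov dimension need not be semiprime or noetherian, and it may have no useful quotient ring. We prove nevertheless that {\em the antipode of every weak Hopf algebra of subexponential growth is surjective}. It is bijective as soon as the algebra is stably finite. The field is arbitrary and finite generation is not assumed. In place of a quotient ring we use a dimension count of the kind which shows that domains of subexponential growth are Ore domains \cite{KL}. It produces common denominators, and the point is that these form coideals. The same method shows that, for any subcoalgebra $C$ of a Hopf algebra of subexponential growth, $C$ and $S(C)$ already generate a Hopf subalgebra. So such a Hopf algebra is a directed union of affine Hopf subalgebras. For pointed Hopf algebras this last property is due to Zhuang \cite{Zh}.

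{\em Finite dimensional Yetter-Drinfeld modules} turn out to need no hypothesis on the antipode beyond its existence. The reason is a statement about the Yang-Baxter equation: {\em a finite dimensional solution is invertible whenever its partial transpose is}. The two invertibility conditions are customarily imposed side by side, see e.g.\ \cite{Ly,Ma}. For solutions which come from a finite set, our statement is the theorem of Colazzo, Jespers, Van Antwerpen and Verwimp that non-degenerate solutions are bijective \cite{CJVV}. We prove it for all linear solutions, also over a separable base.

Section \ref{sec:prelims} collects the results that we quote. Denominators are constructed in Section \ref{sec:denom} and they are applied to the antipode in Section \ref{sec:antipode}. Section \ref{sec:YB} treats the Yang-Baxter equation. In Section \ref{sec:YD} we deduce that finite dimensional Yetter-Drinfeld modules are central in the setting of \cite{Bo:YD} whenever there is an antipode, and that they have duals over any weak Hopf algebra.

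Two questions are not settled. We do not know whether subexponential growth alone makes the antipode injective. Moreover, the growth theorems concern unital algebras, so they leave open Van Daele's problem on non-regular multiplier Hopf algebras \cite{VD:single}.

\section{Preliminaries}\label{sec:prelims}

This section fixes the conventions and states the known facts to be used.

\subsection{Notation}
We work over a field $k$. An object and its identity morphism are denoted by the same symbol. For a comultiplication we write $\Delta(a)=a_1\ox a_2$, with implicit summation. A {\em right coideal} of a coalgebra $A$ is a subspace $J$ such that $\Delta(J)\subseteq J\ox A$. Since $a=\epsilon(a_1)a_2$, a right coideal on which the counit $\epsilon$ vanishes is zero.

Linear maps are applied to matrices entrywise. For a unital algebra $B$, the elements of $B^n$ are rows. Idempotents $p,q\in M_n(B)$ are {\em equivalent over $B$} if $p=ab$ and $q=ba$ for some $a,b\in M_n(B)$. One may then choose $a=paq$ and $b=qbp$. The algebra $B$ is {\em stably finite} if $ww'=1$ implies $w'w=1$ in every $M_n(B)$. Noetherian algebras, PI algebras and residually finite dimensional algebras are stably finite.

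We say that $B$ has {\em subexponential growth} if $(\dim V^m)^{1/m}\to 1$ for every finite dimensional subspace $V\ni 1$. This property passes to subalgebras and to the opposite algebra. It holds whenever the Gelfand-Kirillov dimension is finite.

\subsection{Weak Hopf algebra}\label{sec:wha}
Let $A$ be a weak Hopf algebra, of any dimension. Its antipode $S$ is anti-multiplicative and anti-comultiplicative, and it preserves the unit and the counit. Put
$$
\sqcap^L(a)=a_1S(a_2),\qquad \sqcap^R(a)=S(a_1)a_2,\qquad L=\sqcap^L(A),\qquad R=\sqcap^R(A).
$$
We use the following facts from \cite[Section 2]{BNS}; they do not depend on $\dim A$, cf.\ \cite{CWY,BGL}. The subspaces $L$ and $R$ are commuting, finite dimensional, separable, unital subalgebras, and $LR$ is a subcoalgebra. The antipode restricts to bijections $L\to R$ and $R\to L$. The restrictions of $S^2$ to $L$ and $R$ are, up to inversion, Nakayama automorphisms. Separable algebras being symmetric, these restrictions are {\em inner}. For $a,b\in A$, $l\in L$ and $r\in R$,
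\begin{gather}
a_1S(a_2)a_3=a,\qquad S(a_1)a_2S(a_3)=S(a),\label{eq:vN}\\
a_1\ox\sqcap^L(a_2)=1_1a\ox 1_2,\label{eq:PiL}\\
\Delta(l)=l1_1\ox 1_2=1_1l\ox 1_2,\qquad \Delta(r)=1_1\ox r1_2=1_1\ox 1_2r,\label{eq:base}\\
\epsilon(ab)=\epsilon(a\sqcap^L\!(b))=\epsilon(\sqcap^R(a)b).\label{eq:counit}
\end{gather}
It is immediate from \eqref{eq:base} that
\begin{equation}\label{eq:module}
\sqcap^L(lra)=l\sqcap^L\!(a)S(r),\qquad \sqcap^R(alr)=S(l)\sqcap^R\!(a)r.
\end{equation}
Reversing both the multiplication and the comultiplication gives a weak Hopf algebra with the same antipode, in which $\sqcap^L$ and $\sqcap^R$ are interchanged. The range $S(A)$ is a weak Hopf subalgebra of $A$ containing $L$ and $R$. Hopf algebras are the case $L=R=k$.

\subsection{Multiplicative matrices}\label{sec:matrix}
Let $C\subseteq A$ be a subcoalgebra with basis $c_1,\dots,c_n$. Writing $\Delta(c_i)=\sum_j u_{ij}\ox c_j$, we get a matrix $u$ whose entries span $C$ and obey $\Delta(u_{ij})=\sum_k u_{ik}\ox u_{kj}$. We put
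\begin{equation}\label{eq:uvpq}
v=S(u),\qquad p=vu\in M_n(R),\qquad q=uv\in M_n(L).
\end{equation}
By \eqref{eq:vN}, $p$ and $q$ are idempotent, $u=qup$ and $v=pvq$. Since $S^2$ is inner on $R$ and on $L$,
\begin{equation}\label{eq:conj}
S^2(p)=gpg^{-1},\qquad S^2(q)=hqh^{-1}
\end{equation}
for some invertible $g\in R$ and $h\in L$. Any finite subset of $A$ lies in a finite dimensional subcoalgebra $C$, and we may arrange that $LRC=C$.

\subsection{Yetter-Drinfeld modules}\label{sec:recall}
Let now $A$ be a regular weak multiplier bialgebra with left and right full comultiplication \cite{BGL}. Here `regular' only means that $A^{\mathsf{op}}$ is a weak multiplier bialgebra too. Every weak bialgebra is an example, so nothing is implied about an antipode.

The base algebra $R$ is a coseparable coalgebra, and its firm bimodules form a monoidal category ${}_R\mathsf M_R$ which is isomorphic to that of $R$-bicomodules. The idempotent non-degenerate right modules and the full right comodules form monoidal categories $\mathsf M_{(A)}$ and $\mathsf M^{(A)}$, with strict monoidal forgetful functors to ${}_R\mathsf M_R$. For unital $A$ these are the usual modules and comodules. We need the following results.
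\begin{itemize}
\item[(Y1)] For each module $V$ and comodule $M$ there is an $R$-bimodule map $\ph_{V,M}:V\ox_RM\to M\ox_RV$. It is natural, and compatible with the monoidal product and unit, in each variable \cite[Lemmas 2.3 and 2.6]{Bo:YD}.
\item[(Y2)] Let $X$ be a module and a comodule whose two $R$-bimodule structures agree. Then all $\ph_{X,M}$ are comodule maps if and only if all $\ph_{V,X}$ are module maps. Such an $X$ is a {\em Yetter-Drinfeld module}. These form a monoidal category $\mathsf{YD}(A)$ \cite[Lemma 3.1, Theorems 3.2 and 4.3]{Bo:YD}.
\item[(Y3)] If $A$ has an antipode, then each finite dimensional comodule $M$ has a left dual in $\mathsf M^{(A)}$, living on the linear dual of $M$ \cite[Theorem 6.7]{Bo:comod}.
\end{itemize}

\subsection{Duals}
A {\em left dual} of an object $M$ is an object $M^*$ with morphisms $\ev:M^*\ox M\to I$ and $\coev:I\to M\ox M^*$ obeying the triangle identities. The {\em partial transpose} of $f:V\ox M\to M\ox V$ is
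$$
f^\flat=(\ev\ox V\ox M^*)(M^*\ox f\ox M^*)(M^*\ox V\ox\coev):M^*\ox V\to V\ox M^*.
$$
For $f':V\ox M^*\to M^*\ox V$, the triangle identities show that $f^\flat f'$ and $f'f^\flat$ are identity morphisms if and only if, respectively,
\begin{equation}\label{eq:mate}
\begin{aligned}
(\ev\ox V)(M^*\ox f)(f'\ox M)&=V\ox\ev,\\
(M\ox f')(f\ox M^*)(V\ox\coev)&=\coev\ox V.
\end{aligned}
\end{equation}
So by (Y1), for any module $V$ and any comodule $M$ with a left dual,
\begin{equation}\label{eq:dual_inv}
\ph_{V,M^*}\ \textrm{ is the inverse of }\ (\ph_{V,M})^\flat.
\end{equation}

\section{Denominators}\label{sec:denom}

Throughout this section and the next one, $A$ is a weak Hopf algebra. Our goal here is to find elements which multiply a given finite subset of $A$ into $S(A)$, and elements which annihilate a given finite subset of $\ker S$. They have to be non-zero in the following strong sense.

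\begin{definition}
An element $d\in A$ is {\em normalized} if $\sqcap^R(d)=1$.
\end{definition}

Since $\sqcap^R(dd')=S(d'_1)\sqcap^R\!(d)d'_2$, products of normalized elements are normalized.

\begin{lemma}\label{lem:conductor}
Let $N$ be a right coideal of $A$. Let $U\subseteq A$ be a subspace such that $x_1\ox S(x_2)\in U\ox A$ for all $x\in U$. Then
$$
(N:U):=\{d\in A\ |\ dU\subseteq N\}
$$
is a right coideal.
\end{lemma}

\begin{proof}
For $d\in(N:U)$ and $x\in U$, it follows by \eqref{eq:PiL} that
$$
d_1x\ox d_2=d_1x_1\ox d_2\sqcap^L\!(x_2)=\Delta(dx_1)(1\ox S(x_2))\in N\ox A.
$$
Hence $(A\ox\omega)\Delta(d)\in(N:U)$ for every linear functional $\omega$ on $A$.
\end{proof}

\begin{lemma}\label{lem:normalized}
Let $J$ be a right coideal such that $JLR\subseteq J$, and $Je\neq0$ for each non-zero central idempotent $e$ of $L$. Then $J$ contains a normalized element.
\end{lemma}

\begin{proof}
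By \eqref{eq:module}, $\sqcap^R(J)$ is a two-sided ideal of the semisimple algebra $R$. If it is proper, then it is annihilated by $S(e)$ for some non-zero central idempotent $e$ of $L$. Then $\sqcap^R(Je)=0$ by \eqref{eq:module}, so $\epsilon(Je)=0$ by \eqref{eq:counit}. But $Je$ is a right coideal by \eqref{eq:base}. Thus $Je=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:connected}
For any central idempotent $e$ of $L$, there is an element $z\in AeA$ such that $az=a$ for all $a\in eA$.
\end{lemma}

\begin{proof}
By \eqref{eq:module}, $\sqcap^L(Ae)$ is an ideal of $L$. So it is equal to $zL$ for a central idempotent $z$ of $L$. Since $\sqcap^L(ae)=a_1eS(a_2)$, we have $z\in AeA$. By \eqref{eq:counit}, $\epsilon$ vanishes on $(1-z)Ae$.

Any central element $f$ of $L$ is fixed by $S^2$. So \eqref{eq:counit} and \eqref{eq:module} give $\epsilon(S(f)a)=\epsilon(fa)$ and $\epsilon(aS(f))=\epsilon(af)$. Therefore, for all $a\in A$,
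$$
\epsilon(ea(1-z))=\epsilon\big(S(1-z)S(a)S(e)\big)=\epsilon\big((1-z)S(a)e\big)=0.
$$
Since $eA(1-z)$ is a right coideal by \eqref{eq:base}, it is zero.
\end{proof}

The next lemma is the only place where growth is used.

\begin{lemma}\label{lem:count}
Let $B$ be a unital algebra and let $p,q\in M_n(B)$ be equivalent idempotents. Let $v=pvq\in M_n(B)$ be such that $x\mapsto xv$ is injective on $B^np$.
\begin{itemize}
\item[(1)] Assume that $B$ has subexponential growth. Let $e\in B$ be a non-zero idempotent such that some $z\in BeB$ acts on $eB$ as a right identity. Then there is an element $d\in B$ such that $de\neq0$ and $dq\in M_n(B)v$.
\item[(2)] If $B$ is stably finite and $vu=p$ for some $u\in M_n(B)$, then $q\in M_n(B)v$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p=ab$ and $q=ba$ with $a=paq$ and $b=qbp$, and put $w=bv+1-q$. Then $wq=bv$. If a row $x$ obeys $xw=0$, then $x(1-q)=0$ and $xbv=0$. The latter gives $xb=0$ and so $xq=0$. Thus right multiplication by $w$ is injective on $B^n$.

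(1) Write $z=\sum_{i=1}^r x_iey_i$. Choose a finite dimensional subspace $V\subseteq B$ containing $1$, all $x_i$ and the entries of $w$. Put $F_m=eV^m$ and $\gamma(m)=\dim F_m\geq1$. The map $F_{m-1}\to(F_me)^r$, $f\mapsto(fx_ie)_i$, is injective. Hence
\begin{equation}\label{eq:lower}
\gamma(m-1)\leq r\dim(F_me).
\end{equation}
The subspace $(F_m)^nw$ has codimension $n(\gamma(m+1)-\gamma(m))$ in $(F_{m+1})^n$. Let $D_m$ consist of those $d\in F_m$ for which all $n$ rows of the scalar matrix $d1$ lie in this subspace. Then
\begin{equation}\label{eq:upper}
\dim(F_m/D_m)\leq n^2(\gamma(m+1)-\gamma(m)).
\end{equation}
For $d\in D_m$ we have $d1=yw$ for some matrix $y$, so that $dq=ybv$.

It remains to see that $D_me\neq0$ for some $m$. Otherwise $\dim(F_me)\leq\dim(F_m/D_m)$ for all $m$, and \eqref{eq:lower} and \eqref{eq:upper} give
$$
\gamma(m+1)\geq\Big(1+\frac1{rn^2}\Big)\gamma(m-1).
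$$
Since $\gamma(m)\leq\dim V^m$, this contradicts subexponential growth.

(2) The matrix $w'=qua+1-q$ obeys $ww'=bpa+1-q=1$. So $w'w=1$ and $q=w'bv$.
\end{proof}

\begin{proposition}\label{prop:range}
Let $A$ be a weak Hopf algebra of subexponential growth and let $U\subseteq A$ be a finite subset.
\begin{itemize}
\item[(1)] There is a normalized $d\in S(A)$ such that $dU\subseteq S(A)$.
\item[(2)] There is a normalized $d\in A$ such that $US(d)\subseteq S(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Put $B=S(A)$. Choose a finite dimensional subcoalgebra $C=LRC$ containing $U$, with matrices $u,v,p,q$ as in \eqref{eq:uvpq}. By Lemma \ref{lem:conductor}, $J=B\cap(B:C)$ is a right coideal. Clearly $JLR\subseteq J$.

The matrices $v,p,q$ have entries in $B$. Since $vu=p$, right multiplication by $v$ is injective on $B^np$. The equalities $S^2(p)=S^2(v)S^2(u)$ and $S^2(q)=S^2(u)S^2(v)$, together with \eqref{eq:conj}, show that $p$ and $q$ are equivalent over $B$.

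Let $e$ be a non-zero central idempotent of $L$. By Lemma \ref{lem:connected} for the weak Hopf algebra $B$, we may apply Lemma \ref{lem:count}~(1). It provides $d\in B$ and $y\in M_n(B)$ such that $de\neq0$ and $dq=yv$. Then $du=dqu=yp\in M_n(B)$, that is, $d\in J$. The claim follows by Lemma \ref{lem:normalized}.

(2) Apply part (1) after reversing the multiplication and the comultiplication. We obtain an element $S(d)$ such that $US(d)\subseteq S(A)$ and $1=\sqcap^L(S(d))=S(\sqcap^R(d))$. Since $S$ is injective on $R$, the element $d$ is normalized.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $A$ be a weak Hopf algebra and let $U\subseteq\ker S$ be a finite subset.
\begin{itemize}
\item[(1)] If $A$ has subexponential growth, then $dU=0$ for some normalized $d\in A$.
\item[(2)] If $A$ is stably finite, then $U\subseteq\{0\}$.
\end{itemize}
\end{proposition}

\noindent For Hopf algebras, part (2) is Skryabin's result \cite{Sk}.

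\begin{proof}
Choose a finite dimensional subcoalgebra $C=LRC$ containing $U$, and put $E=C\cap\ker S$. We may assume that $E\neq0$. For $x\in E$,
\begin{equation}\label{eq:SS}
S(x_1)\ox S(x_2)=0.
\end{equation}
Take a basis $c_1,\dots,c_n$ of $C$ whose first $m$ members span $E$. Divide the matrices \eqref{eq:uvpq} into blocks accordingly, labelled by upper indices.

By \eqref{eq:SS} and the linear independence of $S(c_{m+1}),\dots,S(c_n)$, we have $v^{12}=S(u^{12})=0$. Since $\epsilon=\epsilon S$ vanishes on $E$, also $c_i=\sum_{j>m}u_{ij}\epsilon(c_j)$. So $E$ lies in the span of the entries of $u^{12}$.

Both $S^2(u)$ and $S^2(v)$ are block lower triangular. Hence so are $S^2(p)$ and $S^2(q)$, and by \eqref{eq:conj} so are $p$ and $q$. It follows that $p^{11}$ and $q^{11}$ are idempotent and
$$
v^{11}=p^{11}v^{11}q^{11},\qquad v^{11}u^{11}=p^{11},\qquad v^{11}u^{12}=0,\qquad u^{12}=q^{11}u^{12}.
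$$
Moreover, $S^2(p^{11})=S^2(v^{11})S^2(u^{11})$ and $S^2(q^{11})=S^2(u^{11})S^2(v^{11})$. Thus $p^{11}$ and $q^{11}$ are equivalent by \eqref{eq:conj}, and Lemma \ref{lem:count} applies to $v^{11}$. Observe that
\begin{equation}\label{eq:kill}
dq^{11}=yv^{11}\quad\textrm{implies}\quad du^{12}=yv^{11}u^{12}=0,\quad\textrm{hence}\quad dE=0.
\end{equation}

(1) By \eqref{eq:SS}, $x_1\ox S(x_2)\in E\ox A$ for $x\in E$. So $J=(0:E)$ is a right coideal by Lemma \ref{lem:conductor}. Since $LRE=E$, we have $JLR\subseteq J$. By Lemma \ref{lem:connected}, Lemma \ref{lem:count}~(1) and \eqref{eq:kill}, $Je\neq0$ for each non-zero central idempotent $e$ of $L$. Now apply Lemma \ref{lem:normalized}.

(2) By Lemma \ref{lem:count}~(2), we may take $d=1$ in \eqref{eq:kill}.
\end{proof}

\section{The antipode under subexponential growth}\label{sec:antipode}

Proposition \ref{prop:range} says that the elements of $A$ are fractions over $S(A)$. In this section the denominators are removed. This is possible once they are taken from the image under $S$ of a right coideal of $S(A)$.

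\begin{theorem}\label{thm:main}
For any weak Hopf algebra $A$ of subexponential growth, the following assertions hold.
\begin{itemize}
\item[(1)] The antipode is surjective.
\item[(2)] If $A$ is stably finite, then the antipode is bijective.
\end{itemize}
\end{theorem}

\begin{proof}
Part (2) follows from part (1) and Proposition \ref{prop:kernel}~(2). For part (1), take a finite dimensional subcoalgebra with matrices $u,v,p,q$ as in \eqref{eq:uvpq}. We have to show that $u\in M_n(S(A))$.

Let $\overline p_{ji}\in L$ be the element such that $S(\overline p_{ji})=p_{ji}$. Consider the left ideal $I$ of those $d\in A$ for which the system
\begin{equation}\label{eq:system}
d\,\overline p_{ji}=\sum_k y_{ik}u_{jk}\qquad\textrm{for all } i,j
\end{equation}
has a solution $y_{ik}\in A$. Applying $\Delta$ to \eqref{eq:system} and using \eqref{eq:base},
$$
d_1\overline p_{ji}\ox d_2=\sum_{k,l}(y_{ik})_1u_{jl}\ox(y_{ik})_2u_{lk}.
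$$
Evaluating any linear functional on the second factor, we obtain a system of the form \eqref{eq:system} again. Thus $I$ is a right coideal.

In terms of the matrix $Y$ with entries $Y_{ki}=S(y_{ik})$, the image of \eqref{eq:system} under $S$ is
\begin{equation}\label{eq:Ssystem}
pS(d)=vY.
\end{equation}
Multiplying by $u$ on the left gives $uS(d)=qY$. Therefore
\begin{equation}\label{eq:uSI}
uS(d)\in M_n(S(A))\qquad\textrm{for all } d\in I.
\end{equation}

Next we construct a normalized element of $I\cap S(A)$. By Proposition \ref{prop:range}~(2), there is a normalized $d'\in A$ such that $Y:=uS(d')$ has entries in $S(A)$; say $Y_{ki}=S(y_{ik})$. Then \eqref{eq:Ssystem} holds for $d'$. This means that \eqref{eq:system} holds for $d'$ up to finitely many error terms in $\ker S$. By Proposition \ref{prop:kernel}~(1), some normalized $d''$ annihilates them from the left. Hence $d''d'\in I$. By Proposition \ref{prop:range}~(1), there is a normalized $d'''$ such that
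$$
d:=d'''d''d'\in S(A).
$$
This element is normalized and it belongs to the left ideal $I$.

Since $I$ is a right coideal and $S(A)$ is a subcoalgebra, $\Delta(d)\in I\ox S(A)$. So by \eqref{eq:uSI},
$$
u=u\sqcap^R\!(d)=uS(d_1)d_2\in M_n(S(A)).\qedhere
$$
\end{proof}

In particular, a stably finite weak Hopf algebra of subexponential growth is a regular weak multiplier Hopf algebra. So all of its Yetter-Drinfeld modules are central by \cite[Remark 3.4]{Bo:YD}.

In general, the Hopf subalgebra generated by a subcoalgebra $C$ is generated as an algebra by all the spaces $S^r(C)$, $r\geq0$. Under a growth condition, two of them suffice.

\begin{theorem}\label{thm:affine}
Let $C$ be a subcoalgebra of a Hopf algebra $A$, such that the unital subalgebra $B$ generated by $C$ has subexponential growth. Then $S^2(C)\subseteq S(B)B$. Hence the subalgebra generated by $C$ and $S(C)$ is a Hopf subalgebra.

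Consequently, any Hopf algebra of subexponential growth is a directed union of Hopf subalgebras which are finitely generated as algebras.
\end{theorem}

\begin{proof}
It is enough to treat a finite dimensional $C$. Its matrix $u\in M_n(B)$ is invertible over $A$. So Lemma \ref{lem:count}~(1) applies to it, with $p=q=1$ and $e=z=1$. We obtain a non-zero $d\in B$ and $y\in M_n(B)$ such that $d1=yu$, that is, $dS(u)=y$. Thus $J=B\cap(B:S(C))$ is non-zero, and it is a right coideal by Lemma \ref{lem:conductor}. Choose $d\in J$ with $\epsilon(d)=1$. Then $\Delta(d)\in J\ox B$, and for any $c\in C$,
$$
S^2(c)=S^2(c)S(d_1)d_2=S(d_1S(c))\,d_2\in S(B)B.
$$
So the subbialgebra generated by $C+S(C)$ is stable under $S$. The last claim follows since $A$ is the directed union of its finite dimensional subcoalgebras.
\end{proof}

\begin{remark}
The growth condition in Theorem \ref{thm:main} cannot be omitted, in view of the free Hopf algebra on a matrix coalgebra \cite{Ta}.
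\end{remark}

\section{The Yang-Baxter equation}\label{sec:YB}

From now on no growth condition is imposed. Let $R$ be a coseparable coalgebra, regarded as a firm algebra as in Section \ref{sec:recall}. The case $R=k$ is that of ordinary vector spaces. In this section, the product $\ox_R$ of objects, and of an object with a morphism, is denoted by juxtaposition. A {\em solution} on an object $X$ of ${}_R\mathsf M_R$ is a morphism $c:XX\to XX$ such that
$$
(cX)(Xc)(cX)=(Xc)(cX)(Xc).
$$
For finite dimensional $X$, it is {\em skew-invertible} if $c^\flat:X^*X\to XX^*$ is invertible. We are going to show that $c$ is then invertible too. The proof compares the dimensions of $XY$ and $YX$ for certain objects $Y$. If $R=k$ they are trivially equal; in general we use the following.

\begin{lemma}\label{lem:PF}
Let $T$ be a non-negative real square matrix which commutes with its transpose $T^t$. Let $0\leq P\leq T+T^t$ entrywise. If $TP\leq PT$ or $TP\geq PT$ entrywise, then $TP=PT$.
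\end{lemma}

\begin{proof}
The symmetric matrix $T+T^t$ is a direct sum of irreducible blocks, and $T$ and $P$ are block diagonal accordingly. So we may assume that there is one block. By the Perron-Frobenius theorem, $T+T^t$ has a one dimensional eigenspace spanned by a strictly positive vector $w$. Both $T$ and $T^t$ commute with $T+T^t$, so $w$ is an eigenvector of each. The two eigenvalues agree because $w^tTw=w^tT^tw$. Hence $w^t(TP-PT)w=0$. Since the entries of $TP-PT$ have the same sign, they vanish.
\end{proof}

\begin{theorem}\label{thm:YB}
Let $c$ be a skew-invertible solution on a finite dimensional object $X$ of ${}_R\mathsf M_R$. Put
$$
\psi=(c^\flat)^{-1}:XX^*\to X^*X,\qquad\beta=\ev\,\psi:XX^*\to R.
$$
Then $c$ is invertible, and so is the morphism $X\to X^{**}$ induced by $\beta$.
\end{theorem}

\noindent The pairing $\beta$ is the partial trace familiar from the theory of invertible $R$-matrices, as is identity \eqref{eq:key} below; see e.g.\ \cite[Section 4.2]{Ma}.

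\begin{proof}
Extending scalars, we may assume that $k$ is algebraically closed. Then $R$ is a direct sum of matrix coalgebras, indexed by some set $\Omega$. So ${}_R\mathsf M_R$ is monoidally equivalent to the category of $\Omega\times\Omega$-graded vector spaces, and we work there. A finite dimensional object $Y$ has a finitely supported matrix $[Y]=(\dim Y_{ij})$, with $[YZ]=[Y][Z]$ and $[Y^*]=[Y]^t$. Since $\psi$ is invertible, $[X]$ commutes with $[X]^t$. Thus Lemma \ref{lem:PF} applies to $T=[X]$ and $P=[Y]$, for any subobject $Y$ of $X$ or of $X^*$.

For any word $W$ in $X$ and $X^*$, define $\vartheta_W:XW\to WX$ by
$$
\vartheta_X=c,\qquad\vartheta_{X^*}=\psi,\qquad\vartheta_{WW'}=(W\vartheta_{W'})(\vartheta_WW'),
$$
and as the identity for the empty word. The morphisms $f:W\to W'$ obeying $(fX)\vartheta_W=\vartheta_{W'}(Xf)$ are closed under composition, monoidal product and inversion. They include $\ev$ and $\coev$ by \eqref{eq:mate}, and $c$ by the Yang-Baxter equation. Hence they include $c^\flat$, $\psi$ and $\beta$. For $\beta$ this means
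\begin{equation}\label{eq:key}
\gamma\,(cX^*)=X\beta,\qquad\textrm{where}\quad\gamma:=(\beta X)(X\psi):XXX^*\to X.
\end{equation}

Let $M\subseteq X$ and $N\subseteq X^*$ be the left and right kernels of the pairing $\beta$. Let $K$ be the largest subobject of $XX$ such that $\gamma$ vanishes on $KX^*$. By the form of $\gamma$, we have $MX\subseteq K$. By \eqref{eq:key}, the preimage $c^{-1}(K)$ is equal to $XM$. Since $c$ is an endomorphism of a finite dimensional graded space,
$$
[c^{-1}(K)]-[K]=[XX]-[K+\mathrm{im}\,c]\geq0.
$$
So $[X][M]\geq[K]\geq[M][X]$. By Lemma \ref{lem:PF} these are equalities, and therefore
$$
K+\mathrm{im}\,c=XX.
$$

Now $\gamma$ vanishes on $KN$ by the choice of $K$, and it vanishes on $(\mathrm{im}\,c)N$ by \eqref{eq:key}. So it vanishes on $XXN$. This says that $\psi(XN)\subseteq NX$. Then $[X][N]\leq[N][X]$, and by Lemma \ref{lem:PF} again, $\psi(XN)=NX$. It follows that
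$$
\ev(NX)=\beta(XN)=0,
$$
whence $N=0$. Since $\beta$ pairs $X_{ij}$ with the space $(X^*)_{ji}$ of the same dimension, also $M=0$. Thus $X\to X^{**}$ is invertible. Finally, $\ker c\subseteq c^{-1}(K)=XM=0$, so $c$ is invertible.
\end{proof}

\begin{example}
Let $(x,y)\mapsto(\lambda_x(y),\rho_y(x))$ be a solution on a finite set, and let $c$ be its linearization. In terms of the dual basis $\{\delta^x\}$,
$$
c^\flat(\delta^z\ox x)=\sum_{y:\ \lambda_x(y)=z}\rho_y(x)\ox\delta^y.
$$
If all $\lambda_x$ and $\rho_y$ are bijective, then this is a permutation matrix. So $c$ is invertible by Theorem \ref{thm:YB}, and we recover the theorem of \cite{CJVV} that finite non-degenerate solutions are bijective.
\end{example}

\section{Finite dimensional Yetter-Drinfeld modules}\label{sec:YD}

In \cite[Remark 3.4 and Theorem 4.4]{Bo:YD}, centrality and duals are obtained from formulae which involve $S^{-1}$. For a finite dimensional Yetter-Drinfeld module, the isomorphism $X\to X^{**}$ of Theorem \ref{thm:YB} can take over this role.

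\begin{theorem}\label{thm:central}
Let $A$ be a regular weak multiplier bialgebra with left and right full comultiplication, which has an antipode, bijective or not. For any finite dimensional Yetter-Drinfeld module $X$, the following assertions hold.
\begin{itemize}
\item[(1)] The comodules $X$ and $X^{**}$ are isomorphic.
\item[(2)] For every module $V$, the map $\ph_{V,X}$ is invertible. That is, $X$ belongs to the center of $\mathsf M_{(A)}$.
\end{itemize}
In particular, the monoidal subcategory of $\mathsf{YD}(A)$ generated by the finite dimensional objects is braided.
\end{theorem}

\begin{proof}
(1) By (Y2), $c=\ph_{X,X}$ is a comodule map. Naturality of $\ph_{X,-}$ with respect to $c$ is the Yang-Baxter equation. By (Y3) the comodules $X^*$ and $X^{**}$ exist. By \eqref{eq:dual_inv}, $c$ is skew-invertible with $\psi=\ph_{X,X^*}$, which is a comodule map by (Y2). Hence so is the morphism $X\to X^{**}$ in Theorem \ref{thm:YB}, and by that theorem it is bijective.

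(2) The map $\ph_{V,X^{**}}$ is invertible by \eqref{eq:dual_inv}. By part (1) and naturality, so is $\ph_{V,X}$.

For Yetter-Drinfeld modules $X$ and $Y$, the map $\ph_{Y,X}$ is a morphism in $\mathsf{YD}(A)$ by (Y2). It is natural and obeys the hexagon identities by (Y1). So the last claim follows from part (2).
\end{proof}

\begin{theorem}\label{thm:rigid}
For any weak Hopf algebra $A$, the finite dimensional Yetter-Drinfeld modules form a rigid braided monoidal category. Each of them belongs both to the center of the category of all $A$-modules and to the center of the category of all $A$-comodules.
\end{theorem}

\begin{proof}
Theorem \ref{thm:central} provides the braiding and centrality among modules. Let $X$ be a finite dimensional Yetter-Drinfeld module.

Any finite dimensional right module $V$ has a right dual $V^\vee$. It is the linear dual with the action $(\phi\cdot a)(x)=\phi(x\cdot S(a))$; this standard construction uses $S$ alone, cf.\ \cite{NTV}. Reversing the monoidal product turns right duals into left duals. So the proof of Theorem \ref{thm:central} applies with the roles of modules and comodules interchanged. It shows that $X\cong X^{\vee\vee}$ as modules, and that $\ph_{X,M}$ is invertible for every comodule $M$. The latter is centrality among comodules.

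Since $X\cong X^{\vee\vee}$, the module $X^\vee$ is also a left dual of $X$. Left duals in ${}_R\mathsf M_R$ are unique. So we may transport its action to the comodule $X^*$ in such a way that the $R$-bimodule structures agree, and $\ev$ and $\coev$ are maps both of modules and of comodules. Then $(\ph_{V,X})^\flat$ is a module map for every module $V$. By \eqref{eq:dual_inv}, so is its inverse $\ph_{V,X^*}$. Hence $X^*$ is a Yetter-Drinfeld module by (Y2), and it is a left dual of $X$ in $\mathsf{YD}(A)$. In a braided category, left duals are right duals as well.
\end{proof}

\begin{remark}
Finite dimensionality is essential in both theorems. A Hopf algebra $A$ is a Yetter-Drinfeld module via the adjoint action and the regular coaction. For the regular module $V=A$, the map $\ph_{V,A}$ is $a\ox b\mapsto b_1\ox ab_2$, which is bijective if and only if $S$ is.
\end{remark}

\end{document}
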